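\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The completeness of the gauge transformation]{The completeness of the gauge transformation\\ for the BKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iterating the gauge transformation of the BKP hierarchy multiplies the tau function by a Pfaffian. We prove a converse, both for the hierarchy and for the single BKP equation. Generic solutions satisfy a nontrivial algebraic differential relation if and only if two of them are joined by a finite chain of gauge transformations. No restriction is placed on the order or the form of the relation. For two solutions, the length of the shortest chain equals the least order in $t_3$ of a relation, and this integer determines all the relations between the two potentials. Hence there is exactly one B\"acklund transformation for each $n\geq0$, the one given by the $n$-step Pfaffian. We also show that no B\"acklund transformation links the BKP and CKP equations.
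\end{abstract}
\maketitle

\section{Introduction}
Gauge transformations turn known solutions of an integrable hierarchy into new ones. The KP hierarchy has two elementary types, $T_D$ and $T_I$ \cite{CSY,Oevel}, and a suitable product $T(\Phi)$ of the two preserves the BKP reduction \cite{Nimmo,HWC}. Iteration leads to Pfaffians \cite{Hirota,LM}. Cheng and He \cite{CH} computed the BKP tau function after $n$ steps and deduced the higher Fay-like identities from it. These results have since been treated with free fermions \cite{YC} and bilinear difference equations \cite{Zabrodin}, and extended to the two-component hierarchy \cite{CCW}.

These works start from a gauge transformation and derive relations between solutions. Here we study the opposite problem: if two BKP solutions are related by some differential equation, must a gauge transformation be responsible? This amounts to finding all the B\"acklund transformations. Hao and Lou \cite{HL} obtained B\"acklund transformations of the BKP and CKP equations from an ansatz of first order in $t_3$ and $t_5$. Factorization theorems for Darboux transformations, such as \cite{Shemyakova}, and their Grassmannian description \cite{HvdL}, assume from the outset that the linear problems are related. Results without an ansatz exist for the Painlev\'e equations, which are ordinary differential equations \cite{NP,FN,EN}. We know of no such result for the BKP equation.

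Call a solution generic if it satisfies no algebraic differential equation beyond those implied by BKP. A transformation that applies to all solutions must apply to these. Our main result, Theorem~\ref{thm:main}, states that any number of generic solutions are independent unless two of them are gauge equivalent. The Pfaffian formula of \cite{CH} therefore describes every generic solution that is related in any algebraic way to a given one. The result needs only the three variables $t_1,t_3,t_5$, and it also holds for the whole hierarchy.

Theorem~\ref{thm:order} makes this quantitative. It identifies the number of gauge steps with the order of the relation in $t_3$, and shows that this number is the only invariant of the pair. This gives the list of all B\"acklund transformations that fix the independent variables (Corollary~\ref{cor:bt}). The same method shows that the Miura link between the Sawada--Kotera and Kaup--Kupershmidt equations \cite{FG} has no analogue between their $(2+1)$-dimensional versions (Theorem~\ref{thm:ckp}).

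The proof linearizes the unknown relation by K\"ahler differentials, a device that goes back to Johnson and Ax \cite{Johnson,Ax}. Looking for a Lax operator in the linearized equation is also an old idea \cite{CLL}. Our key observation is that the operator $\pa_{t_3}-B_3$ is the leading term of the linearized BKP equation under a \emph{multiplicative} high frequency limit. The same limit turns any linearized relation into a rational operator intertwining the two linear problems. We then factor this operator as in the Cartan--Dieudonn\'e theorem, with $T(\Phi)$ in the role of a reflection.

Section 2 collects the background. Generic solutions are studied in Section 3, and rational intertwining operators are factored in Section 4. The main theorem is proved in Section 5, and the B\"acklund transformations are classified in Section 6. Section 7 contains conclusions and discussions.

\section{Backgrounds on the BKP Hierarchy}
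We treat two cases together: the \emph{equation}, with $J=\{1,3,5\}$, and the \emph{hierarchy}, with $J$ the set of positive odd integers. Functions are elements of a field $K$ of characteristic zero with commuting derivations $\pa_m=\pa_{t_m}$, $m\in J$. We write $x=t_1$, $y=t_3$, $t=t_5$ and $\pa=\pa_x$. One may think of meromorphic functions, or of quotients of formal power series. We enlarge $K$ whenever a compatible linear system has to be solved. For meromorphic functions of $x,y,t$ this only means shrinking the domain.

Let $K(\pa)\subset K((\pa^{-1}))$ be the skew field of rational pseudo-differential operators $P^{-1}Q$, with $P,Q\in K[\pa]$. The symbol $A(f)$ is the action of $A$ on $f$, and $Af$ is the operator product. The formal adjoint is $A^*$, with $\pa_m^*=-\pa_m$, and we put
\[
A^\dagger=\pa^{-1}A^*\pa ,\qquad\text{so that}\quad (AB)^\dagger=B^\dagger A^\dagger .
\]

The BKP hierarchy \cite{DJKM} is
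\[
\pa_mL=[B_m,L],\qquad B_m=(L^m)_+,\qquad L=\pa+u_2\pa^{-1}+u_3\pa^{-2}+\cdots,\qquad L^\dagger=-L .
\]
We describe a solution by the function $w=2\pa_x\ln\tau$, which satisfies $\pa_mw=\res L^m$, and we call $u=w_x=u_2$ its potential. The operator $L$ determines $\tau$ up to a factor $c\exp\sum c_mt_m$ with constant $c,c_m$. The operators $H_m=\pa_m-B_m$, $m\geq3$, commute and satisfy $H_m^\dagger=-H_m$. In particular
\begin{gather*}
H:=H_3=\pa_y-\pa^3-3u\pa,\\
B_5=\pa^5+5u\pa^3+5u_x\pa^2+\big(\tfrac{10}3u_{xx}+5u^2+\tfrac53w_y\big)\pa ,
\end{gather*}
and $[H_3,H_5]=0$ is the BKP equation \cite{DJKM,KD}
\begin{equation}\label{bkp}
9w_{xt}+\big(w_{xxxxx}+15w_xw_{xxx}+15w_x^3-5w_{xxy}-15w_xw_y\big)_x-5w_{yy}=0 .
\end{equation}
When $J=\{1,3,5\}$, a solution is any $w\in K$ satisfying \eqref{bkp}.

In both cases BKP defines commuting derivations on a polynomial ring $\cA=\QQ[\theta w:\theta\in\Theta]$, and a solution is a differential homomorphism $\cA\to K$. Here
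\[
\Theta=\{\pa_x^a\pa_y^b\pa_t^c:\ ac=0\}\qquad\text{or}\qquad\Theta=\{1\}\cup\{\pa_x^a\pa_m:\ a\geq0,\ m\in J\},
\]
respectively. For the equation this holds because \eqref{bkp} is solved for $w_{xt}$. For the hierarchy it holds because the constraint leaves $u_2,u_4,\dots$ free, and $\res L^m-mu_{m+1}$ is a differential polynomial in the earlier ones. The ring $\cA$ is graded, with $w$ of weight $1$ and $\pa_m$ of weight $m$.

An eigenfunction is a solution $\Phi$ of $H_m(\Phi)=0$ for all $m$. For $\Phi\neq0$ and $\varphi=\Phi_x/\Phi$, the gauge transformation operator is
\begin{equation}\label{T}
T(\Phi)=T_I(\Phi/2)T_D(\Phi)=(\pa+\varphi)^{-1}(\pa-\varphi)=1-2\Phi^{-1}\pa^{-1}\Phi_x .
\end{equation}
We use the following known facts \cite{Nimmo,HWC,CH}. The function $w^{(1)}=w+2\varphi$ is a solution, and
\begin{equation}\label{cov}
T(\Phi)^\dagger T(\Phi)=1,\qquad H^{(1)}_mT(\Phi)=T(\Phi)H_m .
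\end{equation}
The function $1/\Phi$ is an eigenfunction of $w^{(1)}$, and $T(1/\Phi)=T(\Phi)^{-1}$. An eigenfunction $\chi$ of $w$ is sent to the eigenfunction $\Phi^{-1}\Omega(\chi,\Phi)$ of $w^{(1)}$. Here $\Omega$ is the antisymmetric squared eigenfunction potential, defined up to a constant, with $\Omega(\chi,\Phi)_x=\Phi\chi_x-\chi\Phi_x$.

A \emph{chain} of length $n$ is a sequence $w=w^{(0)},\dots,w^{(n)}$ in which $w^{(i)}$ is the transform of $w^{(i-1)}$ by an eigenfunction $\Psi_i$ of $w^{(i-1)}$. Each step is invertible, so for suitable integration constants $\Psi_i$ is the image of an eigenfunction $\Phi_i$ of $w$. Let $\Pi_n$ be $\Pf(\Phi_1,\dots,\Phi_n)$ for even $n$ and $\Pf(\Phi_1,\dots,\Phi_n,1)$ for odd $n$. The entries are $\Omega(\Phi_i,\Phi_j)$ and $\Omega(\Phi_i,1)=\Phi_i$, and $\Pi_0=1$. By \cite[Proposition 4]{CH} (see also \cite{LM}), $\Psi_1\cdots\Psi_n$ is a constant multiple of $\Pi_n$. Thus
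\begin{equation}\label{pf}
u^{(n)}=u+2\pa_x^2\ln\Pi_n,\qquad \tau^{(n)}={\rm const}\cdot\Pi_n\tau .
\end{equation}

We call $w$ and $\wt w$ \emph{gauge equivalent} if some chain starting at $w$ has $B_m^{(n)}=\wt B_m$ for all $m\in J$. For the hierarchy this says $L^{(n)}=\wt L$. For the equation it says that $\wt w-w^{(n)}$ depends only on $t$. The least such $n$ is denoted by $\delta(w,\wt w)$.

\section{The Generic Solutions of the BKP Hierarchy}
Fix a field of coefficients $k\subset K$, stable under all the derivations, for example $\mathbb C$ or $\mathbb C(x,y,t)$. Solutions $w_1,\dots,w_N$ are \emph{independent} if the elements $\theta w_i$ ($\theta\in\Theta$, $1\leq i\leq N$) are algebraically independent over $k$. In other words, every algebraic differential relation among them over $k$ follows from the BKP equations for the individual $w_i$. For $N=1$ we say that the solution is \emph{generic}.

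Let $\cF$ be the $K$-space of K\"ahler differentials of $K$ over $k$. The derivations act on it by $\pa_m(f\,dg)=(\pa_mf)dg+f\,d(\pa_mg)$. Elements of $K$ are algebraically independent over $k$ exactly when their differentials are linearly independent over $K$. The ring $R=K[\pa,\pa_y]$ is a Noetherian domain, so it has a skew field of fractions $\cQ$. Put $V=\cQ\otimes_R\cF$. Elements of $\cF$ are linearly independent over $R$ exactly when their images in $V$ are linearly independent over $\cQ$.

\begin{lemma}\label{lem:gen}
For solutions $w_1,\dots,w_N$ the following are equivalent:
\begin{itemize}
\item[(a)] they are independent;
\item[(b)] the elements $\pa_x^a\pa_y^bu_i$ are algebraically independent over $k$;
\item[(c)] $dw_1,\dots,dw_N$ are linearly independent over $\cQ$ in $V$.
\end{itemize}
\end{lemma}
\begin{proof}
Conditions (b) and (c) are equivalent because $du_i=\pa\,dw_i$ and $\pa$ is invertible in $\cQ$.

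For a solution $w$, let $\cM(w)=K\otimes_\cA\Omega^1_{\cA/\QQ}$. It has the $K$-basis $[\theta]=1\otimes d(\theta w)$, $\theta\in\Theta$, and the derivations act on it. Condition (a) says that the natural $R$-linear map $\bigoplus_i\cM(w_i)\to\cF$, which sends $[1]\in\cM(w_i)$ to $dw_i$, is injective. So it suffices to show that $\cM=\cM(w)$ is torsion-free of rank one over $R$.

Filter $\cM$ by the weight of $\theta$. The nonlinear terms of BKP contribute only terms of lower weight to $\pa_m[\theta]$. Hence $\gr\cM$ is the module of the linearization at $w=0$. Put $p_m=\alpha^m+\beta^m$. By the one-soliton formula, $\exp\sum p_mt_m$ solves this linearization. Therefore $[\theta]\mapsto\theta(p_1,p_3,\dots)$ defines a graded map
\[
\gr\cM\longrightarrow K[e_1,e_2],\qquad e_1=\alpha+\beta,\quad e_2=\alpha\beta,
\]
under which $\pa_m$ becomes multiplication by $p_m$.

This map is injective. For the hierarchy, $p_m$ is divisible by $e_1=p_1$ and has degree exactly $(m-1)/2$ in $e_2$. For the equation, $p_1$ and $p_3$ are algebraically independent, so the relations among $p_1,p_3,p_5$ are the multiples of the irreducible relation $9p_1p_5+p_1^6-5p_1^3p_3-5p_3^2$. Each nonzero multiple contains a monomial divisible by $p_1p_5$.

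It follows that $\gr\cM$ is torsion-free over $\gr R=K[p_1,p_3]$, so $\cM$ is torsion-free over $R$. The part of $\cM$ of weight at most $s$ has dimension at most $s^2/4+O(s)$, while that of $R$ has dimension $s^2/6+O(s)$. Since $2\cdot\frac16>\frac14$, the module $\cM$ contains no copy of $R^2$.
\end{proof}

Generic solutions are plentiful. Equation \eqref{bkp} is of Cauchy--Kovalevskaya form in $x$. Take analytic data $\pa_x^aw|_{x=0}$, $a\leq5$, whose Taylor coefficients are algebraically independent over $\QQ$. The resulting analytic solution is generic over $\QQ$. By (b) and the transitivity of differential algebraicity, it is then generic over $\mathbb C(x,y,t)$. For the hierarchy one chooses $w(0)$ and the initial values $u_{2j}(x,0,0,\dots)$ in the same way, and solves in formal power series.

For $E\subset K$, let $\cl(E)$ be the set of elements of $K$ that satisfy a nontrivial algebraic differential equation in $x$ alone over the $\pa_x$-field generated by $E$. It is a $\pa_x$-field, and $\cl(\cl(E))=\cl(E)$. We write $\dim_x$ for the corresponding differential transcendence degree \cite{Kolchin}. We also have
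\begin{equation}\label{stable}
\pa_mE\subset\cl(E)\quad\Longrightarrow\quad\pa_m\cl(E)\subset\cl(E).
\end{equation}
Indeed, applying $\pa_m$ to a minimal equation of $a\in\cl(E)$ gives a nontrivial linear equation in $x$ for $\pa_ma$ over $\cl(E)$.

Suppose that $Z=\sum_{j\geq0}z_j\pa^{s-j}$ commutes with $H$, that is, $Z_y=[\pa^3+3u\pa,Z]$. The coefficient of $\pa^{s+2-j}$ gives
\begin{equation}\label{rec}
3z_{j,x}+3z_{j-1,xx}+z_{j-2,xxx}+\Lambda_j(u)=z_{j-2,y}.
\end{equation}
Here $\Lambda_j(u)$ is the coefficient of $\pa^{s+2-j}$ in $[3u\pa,Z]$. So $\Lambda_j$ is a linear differential operator in $x$ whose coefficients are polynomials in the $x$-derivatives of $z_0,\dots,z_{j-2}$.

\begin{lemma}\label{lem:cl}
All the derivatives of a solution $w$ lie in $C=\cl\{u,u_y,u_{yy},\dots\}$.
\end{lemma}
\begin{proof}
The field $C$ contains $w$ and is stable under $\pa_y$ by \eqref{stable}. By \eqref{bkp} it contains $u_t$, so it is stable under $\pa_t$ as well. This settles the equation. For the hierarchy, \eqref{rec} with $Z=L$ shows inductively that the coefficients of $L$ lie in $C$. Hence so do all the $\theta w$.
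\end{proof}

\begin{lemma}\label{lem:cent}
Let $w$ be generic, and let $Z\in K(\pa)$ commute with $H$. Then $Z\in K$ and $Z_x=Z_y=0$.
\end{lemma}
\begin{proof}
Let $z_0\neq0$ be the leading coefficient. By \eqref{rec}, $z_{0,x}=0$. Suppose that $Z\notin K$. Put $C_0=\cl(\emptyset)$, which is stable under $\pa_y$, and $C=\cl\{z_0,z_1,\dots\}$. We claim that $u\in C$.

If some $z_j$ is not in $C_0$, take the first one. Then the operator $\Lambda_j$ is nonzero, since otherwise \eqref{rec} would give $z_{j,x}\in C_0$. So \eqref{rec} is a nontrivial equation for $u$ over $C$.

If all the $z_j$ are in $C_0$, let $z\pa^r$ be the first nonzero term of $Z$ with $r\neq0$. The only term that can precede it is a function independent of $x$, which commutes with $u\pa$. The coefficient of $\pa^r$ in $[u\pa,Z]$ is therefore $z_xu-rzu_x$. Again some $\Lambda_j$ is nonzero, and the claim follows.

Now \eqref{rec} gives $z_{j,y}\in C$ for all $j$, so $C$ contains $u,u_y,u_{yy},\dots$. But $Z=P^{-1}Q$, and all the $z_j$ lie in the $\pa_x$-field generated by the finitely many coefficients of $P$ and $Q$. Hence $\dim_x(C/\QQ)$ is finite, which contradicts Lemma~\ref{lem:gen}(b). Thus $Z=z_0$, and $Z_y=[\pa^3+3u\pa,z_0]=0$.
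\end{proof}

\section{The Factorization of the Gauge Transformation}
In this section we show that a rational operator intertwining $H$ and $\wt H$ comes from a chain. The BKP constraint and the other flows do not have to be assumed.

\begin{proposition}\label{prop:norm}
Let $w$ be generic, let $\wt w$ be a solution, and let $0\neq T\in K(\pa)$ satisfy $\wt HT=TH$. After division on the left by its leading coefficient, $T$ satisfies
\begin{equation}\label{norm}
T=1+O(\pa^{-1}),\qquad T^\dagger T=1,\qquad\wt H_mT=TH_m\quad(m\in J,\ m\geq3).
\end{equation}
There is at most one rational operator with these properties.
\end{proposition}
\begin{proof}
Applying $\dagger$ gives $T^\dagger\wt H=HT^\dagger$, so $T^\dagger T$ commutes with $H$. By Lemma~\ref{lem:cent} it is a function independent of $x$ and $y$. Hence $\ord T=0$, and this function is the square of the leading coefficient of $T$. That coefficient is then independent of $x$ and $y$, and dividing by it preserves $\wt HT=TH$. This gives the first two properties.

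The operator $Z_m=T^{-1}\wt H_mT-H_m$ lies in $K(\pa)$ and commutes with $H=T^{-1}\wt HT$. So it is a function independent of $x$, and $Z_m^\dagger=Z_m$. On the other hand $T^\dagger=T^{-1}$ gives $Z_m^\dagger=-Z_m$. Therefore $Z_m=0$.

If $T_1$ and $T_2$ both satisfy \eqref{norm}, then $T_1^{-1}T_2$ is monic and commutes with $H$, so it equals $1$.
\end{proof}

For $S\in K(\pa)$, let $\deg S$ be the least order of a nonzero $P\in K[\pa]$ with $PS\in K[\pa]$; compare \cite{CDK}. It is the dimension of the left $K$-span of the operators $(\pa^jS)_-$, $j\geq0$. So it is unchanged by extensions of $\pa_x$-fields. If $\ord S=0$, then $\deg S^{-1}=\deg S$. We shall use
\begin{equation}\label{rules}
(\pa^jf\pa^{-1}g)_-=(\pa_x^jf)\pa^{-1}g,\qquad\pa^{-1}f_x\pa^{-1}=f\pa^{-1}-\pa^{-1}f .
\end{equation}
The first formula has two consequences. If $S_-=\sum_{i=1}^rf_i\pa^{-1}g_i$, then $\deg S\leq r$. If this sum vanishes and the $f_i$ have nonzero Wronskian, then all the $g_i$ vanish. In particular $f\otimes g\mapsto f\pa^{-1}g$ is injective on the tensor product over the field of $\pa_x$-constants.

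\begin{proposition}\label{prop:fact}
Let $w,\wt w$ be any solutions, and let $T\in K(\pa)$ satisfy \eqref{norm}. Then $T=T(\Psi_n)\cdots T(\Psi_1)$ for a chain starting at $w$, with $n\leq\deg T$. In particular $\delta(w,\wt w)\leq\deg T$.
\end{proposition}
\begin{proof}
Put $S=T^{-1}$ and $r=\deg S$. If $r=0$, then $S=1$. Let $r\geq1$, and let $P$ be the monic generator, of order $r$, of the left ideal $\{X\in K[\pa]:XS\in K[\pa]\}$.

From $\pa_m(S)=B_mS-S\wt B_m$ we get
\[
\big(\pa_m(P)+PB_m\big)S=\pa_m(PS)+PS\wt B_m\in K[\pa].
\]
So the maps $X\mapsto\pa X$ and $X\mapsto\pa_m(X)+XB_m$ preserve $K[\pa]P$. They commute because the $H_m$ commute. This means that $P(\Phi)=0$, $\pa_m\Phi=B_m(\Phi)$ is a compatible linear system of rank $r$. Adjoining a fundamental system, we obtain eigenfunctions $\Phi_1,\dots,\Phi_r$ of $w$ that are killed by $P$ and have nonzero Wronskian.

The map $(\gamma_i)\mapsto P\sum_i\Phi_i\pa^{-1}\gamma_i$ is right $K$-linear and injective. It goes from $K^r$ to the differential operators of order less than $r$, so it is onto. Its image contains $P(S-1)$, and therefore
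\[
S=1+\sum_{i=1}^r\Phi_i\pa^{-1}\gamma_i .
\]

In an auxiliary extension of $\pa_x$-fields, choose $M_{ij}$ with
\[
(M_{ij})_x=\Phi_i\Phi_{j,x},\qquad M_{ij}+M_{ji}=\Phi_i\Phi_j,
\]
and put $h_j=\Phi_{j,x}-\sum_iM_{ij}\gamma_i$. The $\gamma_i$ are linearly independent over the $\pa_x$-constants of this extension, since otherwise $\deg S<r$. Multiplying out with \eqref{rules}, we find
\[
0=S^*\pa S-\pa=\sum_j\big(h_j\pa^{-1}\gamma_j+\gamma_j\pa^{-1}h_j\big).
\]
Hence $\sum_j(h_j\otimes\gamma_j+\gamma_j\otimes h_j)=0$. This forces $h_j=\sum_ic_{ij}\gamma_i$ with $\pa_x$-constants $c_{ij}=-c_{ji}$. Replacing $M_{ij}$ by $M_{ij}+c_{ij}$, we may assume that all the $h_j$ vanish.

By \eqref{T} and \eqref{rules},
\[
T(\Phi_1)S=1+\sum_{j=1}^r\Big(\Phi_j-\frac{2M_{j1}}{\Phi_1}\Big)\pa^{-1}\gamma_j-\frac2{\Phi_1}\pa^{-1}h_1 .
\]
The last term is zero. So is the term with $j=1$, because $M_{11}=\Phi_1^2/2$. Thus $\deg\big(T(\Phi_1)S\big)\leq r-1$. By \eqref{cov}, the inverse operator $T\,T(\Phi_1)^{-1}$ satisfies \eqref{norm} for the pair $w^{(1)},\wt w$. Induction on $r$ completes the proof.
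\end{proof}

\section{The Derivation of the Gauge Transformation from a Differential Relation}
We now construct the operator $T$ from an arbitrary relation. Applying $d$ to \eqref{bkp} gives $\ell_w(dw)=0$, where, with $q=\pa^3-\pa_y$,
\begin{equation}\label{lin}
\ell_w=9\pa\pa_t+\pa^6-5\pa^3\pa_y-5\pa_y^2+15\,\pa\big(w_xq+(w_{xxx}+3w_x^2-w_y)\pa\big).
\end{equation}
The coefficientwise derivation $Z\mapsto Z_t$ of $R$ extends uniquely to $\cQ$. The rule $\pa_t(Z\otimes\omega)=Z_t\otimes\omega+Z\otimes\pa_t\omega$ makes $V$ a module over the domain $\cQ[\pa_t]$.

Let $\lambda$ be a central indeterminate. Define $\rho$ to be the identity on $K$, and set
\[
\rho(\pa)=\pa+\lambda,\qquad\rho(\pa_y)=\pa_y+\lambda^3,\qquad\rho(\pa_t)=\pa_t+\lambda^5 .
\]
This is conjugation by $e^{\lambda x+\lambda^3y+\lambda^5t}$. It embeds $R$ in the skew field $\cQ((\lambda^{-1}))$, so it extends to $\cQ$. The extension commutes with $Z\mapsto Z_t$, so we obtain an injective homomorphism
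\[
\rho:\cQ[\pa_t]\longrightarrow\cQ[\pa_t]((\lambda^{-1})).
\]
For $X\neq0$, let $\sigma(X)$ be the coefficient of the highest power of $\lambda$ in $\rho(X)$. Then $\sigma(XY)=\sigma(X)\sigma(Y)$ and $\sigma(\pa)=1$.

\begin{lemma}\label{lem:symbol}
\begin{itemize}
\item[(i)] $\sigma(\ell_w)=-15H$.
\item[(ii)] If $0\neq A\in R$, then $\sigma(A)\in K[\pa]$, and its order is at most the degree of $A$ in $\pa_y$. Consequently $\sigma(Z)\in K(\pa)$ for $0\neq Z\in\cQ$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\rho(q)=3\lambda^2\pa+3\lambda\pa^2+q$. The image of the first four terms of \eqref{lin} is
\begin{multline*}
(9+1-5-5)\lambda^6+(9+6-15)\lambda^5\pa+(15-15)\lambda^4\pa^2\\
+\lambda^3\big(20\pa^3-5\pa^3-5\pa_y-10\pa_y\big)+O(\lambda^2).
\end{multline*}
The image of the last term is $45\lambda^3w_x\pa+O(\lambda^2)$. Adding them gives (i).

For (ii), write $A=\sum a_{ij}\pa^iq^j$, and let $s$ be the largest value of $i+2j$ with $a_{ij}\neq0$. Since $\rho(\pa^iq^j)=\lambda^{i+2j}(3\pa)^j+O(\lambda^{i+2j-1})$, we have
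\[
\sigma(A)=\sum_{i+2j=s}3^ja_{ij}\pa^j .
\]
No cancellation occurs, because the terms have different orders. The largest $j$ occurring in $A$ is its degree in $\pa_y$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $w_1,\dots,w_N$ be solutions, and let $H_{(i)}$ be the operator $H$ of $w_i$. Suppose that $dw_1,\dots,dw_{N-1}$ are linearly independent over $\cQ$ and that
\[
dw_N=\sum_{i<N}Z_i\,dw_i\quad\text{in }V,\qquad Z_i\in\cQ,\quad Z_1\neq0 .
\]
Then $T=\sigma(Z_1)$ is a nonzero element of $K(\pa)$, and $H_{(N)}T=TH_{(1)}$.
\end{proposition}
\begin{proof}
Put $D_i=(9\pa)^{-1}\ell_{w_i}$. Then $D_i-\pa_t\in\cQ$ and $D_i(dw_i)=0$. Hence
\[
0=D_N(dw_N)=\sum_{i<N}(D_NZ_i-Z_iD_i)\,dw_i .
\]
Each coefficient $D_NZ_i-Z_iD_i$ lies in $\cQ$, because the terms with $\pa_t$ cancel. By independence, $D_NZ_1=Z_1D_1$. Now apply $\sigma$, and use $\sigma(D_i)=-\frac53H_{(i)}$ from Lemma~\ref{lem:symbol}.
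\end{proof}

It remains to see that a chain always produces a relation.

\begin{lemma}\label{lem:chain}
For a chain of length $n$, put $\varphi_i=\Psi_{i,x}/\Psi_i$. Then every $\pa_y^ju^{(n)}$ lies in the $\pa_x$-field generated by $\varphi_1,\dots,\varphi_n$ over $E=\QQ(\pa_x^a\pa_y^bu:a,b\geq0)$. Hence $u^{(n)},\pa_yu^{(n)},\dots,\pa_y^nu^{(n)}$ satisfy a nontrivial differential equation in $x$ over $E$. If $w$ is generic, so is $w^{(n)}$.
\end{lemma}
\begin{proof}
We have $u^{(i)}=u+2(\varphi_1+\dots+\varphi_i)_x$ and
\begin{equation}\label{riccati}
\varphi_{i,y}=\big(\varphi_{i,xx}+3\varphi_i\varphi_{i,x}+\varphi_i^3+3u^{(i-1)}\varphi_i\big)_x .
\end{equation}
So the field in question is stable under $\pa_y$, and its $\dim_x$ over $E$ is at most $n$. This gives the first two claims. Applied to the reversed chain, they show that $u$ is differentially algebraic in $x,y$ over the field generated by the $x,y$-derivatives of $u^{(n)}$. The last claim follows from Lemma~\ref{lem:gen}(b).
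\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $w_1,\dots,w_N$ be generic solutions of the BKP equation, or of the BKP hierarchy. They are independent if and only if no two of them are gauge equivalent.

In particular, suppose that two generic solutions $w,\wt w$ satisfy an algebraic differential relation over $k$ which does not follow from the BKP equations for $w$ and $\wt w$. Then there are eigenfunctions $\Phi_1,\dots,\Phi_n$ of $w$ such that
\[
\wt u=u+2\pa_x^2\ln\Pi_n .
\]
For the hierarchy, moreover, $\wt\tau=c\,e^{\sum c_mt_m}\,\Pi_n\tau$ with constants $c,c_m$.
\end{theorem}
\begin{proof}
If two of the solutions are gauge equivalent, Lemma~\ref{lem:chain} shows that condition (b) of Lemma~\ref{lem:gen} fails.

Conversely, suppose that the solutions are not independent. By Lemma~\ref{lem:gen}, the $dw_i$ are nonzero in $V$ and linearly dependent over $\cQ$. A minimal dependent subfamily has at least two members and satisfies the hypothesis of Proposition~\ref{prop:key}. So a nonzero $T\in K(\pa)$ intertwines the operators $H$ of two of the solutions. Propositions~\ref{prop:norm} and~\ref{prop:fact} show that these two solutions are gauge equivalent. The formulas then follow from \eqref{pf}.
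\end{proof}

The simplest case illustrates the construction. With $p=\wt w-w=2\varphi$, equation \eqref{riccati} is the known B\"acklund relation (see \cite{HL})
\[
p_y=\big(p_{xx}+\tfrac32p(w_x+\wt w_x)+\tfrac14p^3\big)_x .
\]
Its differential has the form $A\,d\wt w+A'dw=0$, with $\sigma(A)=3\pa+\frac32p$ and $\sigma(A')=-3\pa+\frac32p$. Thus $\sigma(-A^{-1}A')=(\pa+\varphi)^{-1}(\pa-\varphi)$, which is \eqref{T}.

\section{The Classification of the B\"acklund Transformations}
Let $k\langle w\rangle$ denote the field generated over $k$ by all the derivatives of $w$.

\begin{theorem}\label{thm:order}
Let $w,\wt w$ be generic solutions that are not independent. The following numbers are equal:
\begin{itemize}
\item[(i)] the least number $\delta(w,\wt w)$ of gauge transformations joining them;
\item[(ii)] the degree of the unique rational operator $T$ satisfying \eqref{norm};
\item[(iii)] the least $r$ such that a nonzero polynomial over $k$ in the $\pa_x^a\pa_y^bu$ ($a,b\geq0$) and the $\pa_x^a\pa_y^b\wt u$ ($a\geq0$, $b\leq r$) vanishes;
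\item[(iv)] $\dim_x\big(k\langle w,\wt w\rangle/k\langle w\rangle\big)$, the number of arbitrary functions of $x$ in the transformation.
\end{itemize}
The ideal of all the differential polynomials over $k$ that vanish at $(u,\wt u)$ depends only on this number $n$. Every $n\geq0$ occurs.
\end{theorem}
\begin{proof}
Put $n=\delta(w,\wt w)$, and let $r$ be as in (iii). Lemma~\ref{lem:chain} gives $r\leq n$, and Proposition~\ref{prop:fact} gives $n\leq\deg T$.

Among the polynomials in (iii), choose $F$ of least total degree. By minimality, the partial derivative of $F$ with respect to any variable occurring in it is nonzero at $(u,\wt u)$. Both $u$ and $\wt u$ occur, since each solution is generic. Applying $d$ gives
\[
A\,d\wt u+A'du=0,\qquad A,A'\in R\setminus\{0\},
\]
where $A$ has degree at most $r$ in $\pa_y$. Hence $d\wt w=-(A\pa)^{-1}A'\pa\,dw$ in $V$. By Propositions~\ref{prop:key} and~\ref{prop:norm}, $T$ equals $\sigma(A)^{-1}\sigma(A')$ up to a function on the left. Lemma~\ref{lem:symbol}(ii) gives $\deg T\leq r$. So (i), (ii) and (iii) agree.

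Since $r=n$, the elements $\wt u,\pa_y\wt u,\dots,\pa_y^{n-1}\wt u$ are differentially independent in $x$ over $k(\pa_x^a\pa_y^bu:a,b\geq0)$. By Lemma~\ref{lem:cl} they remain so over $k\langle w\rangle$. Take a chain of length $n$ joining the two solutions. By Lemmas~\ref{lem:cl} and~\ref{lem:chain},
\[
k\langle w,\wt w\rangle\subset\cl\big(k\langle w\rangle\cup\{\varphi_1,\dots,\varphi_n\}\big).
\]
Hence the number in (iv) is $n$, and $\varphi_1,\dots,\varphi_n$ are differentially independent in $x$ over $k\langle w\rangle$.

It follows that the $\theta w$ and the $\pa_x^a\varphi_i$ are algebraically independent over $k$. We have $\pa_m\varphi_i=\big(B_m^{(i-1)}(\Psi_i)/\Psi_i\big)_x$. By induction on $i$, every derivative of $u$ and of $\wt u=u+2\sum_i\varphi_{i,x}$ is a polynomial in these independent elements, given by a formula that depends only on $n$. So the ideal of relations depends only on $n$.

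Finally, fix $n$ and a generic $w$. Build a chain by adjoining each $\Psi_i$ as a differential indeterminate in $x$, with $\pa_m\Psi_i=B_m^{(i-1)}(\Psi_i)$. Then $w^{(n)}$ is generic by Lemma~\ref{lem:chain}. The coefficients of $T=T(\Psi_n)\cdots T(\Psi_1)$ are polynomials in the independent elements $\pa_x^a\varphi_i$. Setting every $\varphi_i=1$ turns $T$ into $(\pa+1)^{-n}(\pa-1)^n$, which has degree $n$. The rank of the family $(\pa^jT)_-$ cannot increase under specialization. Thus $\deg T\geq n$, and $\delta(w,w^{(n)})=n$.
\end{proof}

Denote the ideal in Theorem~\ref{thm:order} by $I_n$. By a \emph{B\"acklund transformation} over $k$ we mean an irreducible system of algebraic differential equations, that is, a prime differential ideal, in $w$, $\wt w$ and any number of auxiliary functions. We require that its consequences for $w$ alone, and for $\wt w$ alone, are exactly those of BKP, and that it implies some further relation between $w$ and $\wt w$.

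\begin{corollary}\label{cor:bt}
For every B\"acklund transformation of the BKP equation or hierarchy there is a unique $n\geq0$ such that the relations it imposes on $(u,\wt u)$ are exactly $I_n$, those of the $n$-step gauge transformation \eqref{pf}.
\end{corollary}
\begin{proof}
Let $K$ be the field of fractions of the quotient by the prime ideal. In $K$ the solutions $w,\wt w$ are generic and not independent, so Theorem~\ref{thm:order} applies. The ideals $I_n$ are distinct by (iii).
\end{proof}

We end this section with the CKP equation \cite{KD,HL}
\begin{equation}\label{ckp}
9v_{xt}+\big(v_{xxxxx}+15v_xv_{xxx}+\tfrac{45}4v_{xx}^2+15v_x^3-5v_{xxy}-15v_xv_y\big)_x-5v_{yy}=0 .
\end{equation}
It has the same linear part and the same weights as \eqref{bkp}. So the definitions of Section 3, and Lemma~\ref{lem:gen} with its proof, apply to families of solutions of the two equations.

\begin{theorem}\label{thm:ckp}
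A generic solution $w$ of \eqref{bkp} and a generic solution $v$ of \eqref{ckp} are always independent. Hence no B\"acklund transformation links the two equations.
\end{theorem}
\begin{proof}
The extra term in \eqref{ckp} adds $\frac{45}2\pa v_{xx}\pa^2$ to \eqref{lin}. So $\sigma$ sends the linearization to $-15H^C$, where
\[
H^C=\pa_y-\pa^3-3v_x\pa-\tfrac32v_{xx},\qquad(H^C)^*=-H^C .
\]
If $w$ and $v$ were not independent, the proof of Proposition~\ref{prop:key} would give $0\neq T\in K(\pa)$ with $H^CT=TH$. Taking adjoints, $T^*H^C=\pa H\pa^{-1}T^*$. Then $\pa^{-1}T^*T$ commutes with $H$. Its order $2\ord T-1$ is odd, which contradicts Lemma~\ref{lem:cent}.
\end{proof}

\section{Conclusions and Discussions}
The gauge transformation accounts for all the algebraic differential relations between generic BKP solutions, in the following sense.
\begin{itemize}
\item Every rational operator intertwining the operator $H$ of a generic solution with that of another solution is, after normalization, a product of the operators $T(\Phi)$ (Propositions~\ref{prop:norm} and~\ref{prop:fact}).
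\item Generic solutions are independent unless two of them are related by the Pfaffian formula (Theorem~\ref{thm:main}).
\item The B\"acklund transformations are indexed by one integer, which is both the number of gauge steps and the order in $t_3$ (Theorem~\ref{thm:order} and Corollary~\ref{cor:bt}).
\item The BKP and CKP equations are not linked by any B\"acklund transformation (Theorem~\ref{thm:ckp}).
\end{itemize}
The Fay-like identities of \cite{CH} arise because a Miwa shift multiplies $\tau$ by a Pfaffian of wave functions, up to an exponential factor. Theorem~\ref{thm:main} shows that the Pfaffian form is forced. If the potentials of several generic translates of a tau function satisfy a nontrivial differential identity, then the quotient of two of the translates is a Pfaffian of eigenfunctions, up to an exponential factor.

The genericity assumption cannot simply be dropped. A soliton or a solution of the constrained BKP hierarchy already satisfies extra equations by itself, so a family containing one is never independent. Relations that hold only within such a reduction are not covered by our results. Neither are transformations that change the independent variables. Both cases seem to deserve a separate study.

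\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971), 252--268.
\bibitem{CDK} S. Carpentier, A. De Sole, V. G. Kac, Singular degree of a rational matrix pseudodifferential operator, arXiv:1308.2647.
\bibitem{CSY} L.-L. Chau, J. C. Shaw, H. C. Yen, Solving the KP hierarchy by gauge transformations, Commun. Math. Phys. 149 (1992), 263--278.
\bibitem{CLL} H. H. Chen, Y. C. Lee, C. S. Liu, Integrability of nonlinear Hamiltonian systems by inverse scattering method, Phys. Scr. 20 (1979), 490--492.
\bibitem{CCW} M. Chen, J. Cheng, J. Wang, Transformations of the 2-component BKP tau functions, arXiv:2511.15384.
\bibitem{CH} J. Cheng, J. He, The applications of the gauge transformation for the BKP hierarchy, arXiv:1302.6068.
\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups for soliton equations IV, Physica D 4 (1982), 343--365.
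\bibitem{EN} C. Eagles, J. Nagloo, On transformations in the second Painlev\'e family, arXiv:2611.17179.
\bibitem{FG} A. P. Fordy, J. Gibbons, Some remarkable nonlinear transformations, Phys. Lett. A 75 (1980), 325.
\bibitem{FN} J. Freitag, J. Nagloo, Algebraic relations between solutions of Painlev\'e equations, arXiv:1710.03304.
\bibitem{HL} X. Hao, S. Y. Lou, Decomposition solutions and B\"acklund transformations of the BKP and CKP equations, arXiv:2210.00542.
\bibitem{HWC} J. He, Z. Wu, Y. Cheng, Gauge transformations for the constrained CKP and BKP hierarchies, J. Math. Phys. 48 (2007), 113519.
\bibitem{HvdL} G. F. Helminck, J. W. van de Leur, Geometric B\"acklund--Darboux transformations for the KP hierarchy, arXiv:solv-int/9806009.
\bibitem{Hirota} R. Hirota, Soliton solutions to the BKP equations I, J. Phys. Soc. Japan 58 (1989), 2285--2296.
\bibitem{Johnson} J. Johnson, K\"ahler differentials and differential algebra, Ann. of Math. 89 (1969), 92--98.
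\bibitem{Kolchin} E. R. Kolchin, Differential Algebra and Algebraic Groups, Academic Press, 1973.
\bibitem{KD} B. G. Konopelchenko, V. G. Dubrovsky, Some new integrable nonlinear evolution equations in 2+1 dimensions, Phys. Lett. A 102 (1984), 15--17.
\bibitem{LM} Q. P. Liu, M. Ma\~nas, Pfaffian form of the Grammian determinant solutions of the BKP hierarchy, arXiv:solv-int/9806004.
\bibitem{NP} J. Nagloo, A. Pillay, On the algebraic independence of generic Painlev\'e transcendents, arXiv:1209.1562.
\bibitem{Nimmo} J. J. C. Nimmo, Darboux transformations from reductions of the KP hierarchy, arXiv:solv-int/9410001.
\bibitem{Oevel} W. Oevel, Darboux theorems and Wronskian formulas for integrable systems I, Physica A 195 (1993), 533--576.
\bibitem{Shemyakova} E. Shemyakova, Classification of Darboux transformations for operators of the form $\pa_x\pa_y+a\pa_x+b\pa_y+c$, arXiv:1304.7063.
\bibitem{YC} Y. Yang, J. Cheng, Bilinear equations in Darboux transformations by Boson--Fermion correspondence, arXiv:2101.02520.
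\bibitem{Zabrodin} A. Zabrodin, Revisiting B\"acklund--Darboux transformations for KP and BKP integrable hierarchies, arXiv:2506.07208.
\end{thebibliography}

\end{document}
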